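# A short proof of the Georgescu–Golénia theorem on stability of the essential spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgescu and Golénia proved that two elliptic operators in divergence form, of any order and with non-smooth and possibly nonlocal coefficients, have compact resolvent difference when their coefficients agree at infinity in an averaged sense. Their proof rests on an extension of Maurey's factorization theorem. We give a short, self-contained proof of the full theorem, in which a truncation argument replaces the factorization. We also weaken the coercivity hypothesis to invertibility, and prove their abstract compactness criterion without Banach modules.

## 1. Introduction

### The theorem

Let $\mathcal H=L^2(\mathbb R^n;E)$, where $E$ is a finite-dimensional complex Hilbert space, and let $H^s$ be the corresponding Sobolev spaces. We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $\mathcal H$, and $\|\cdot\|_p$ for the $L^p$ norm. All subsets of $\mathbb R^n$ are measurable, and functions are identified with multiplication operators. Put
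$$P=-i\nabla,\qquad \Lambda=(1+|P|^2)^{1/2},\qquad Q_k=k+[0,1)^n\quad(k\in\mathbb Z^n).$$

The following notions are those that [1] attaches to the filter $\mathcal F_{\rm w}$.

* A bounded scalar function $\varphi$ is *weakly vanishing* if $\int_{Q_k}|\varphi|\to0$ as $|k|\to\infty$.
* $\mathcal V$ is the norm-closed linear span of the operators $\varphi U$, with $\varphi$ weakly vanishing and $U\in\mathcal B(\mathcal H)$. These are the operators that *left vanish at infinity*.
* $S\in\mathcal B(\mathcal H)$ is *decay preserving* if $S\varphi\in\mathcal V$ and $S^*\varphi\in\mathcal V$ for every weakly vanishing $\varphi$.

Fix an integer $m\ge1$ and bounded operators $a_{\alpha\beta},b_{\alpha\beta}:H^{m-|\beta|}\to H^{|\alpha|-m}$, for $|\alpha|,|\beta|\le m$. Define $L_a,L_b:H^m\to H^{-m}$ by
$$L_a=\sum_{\alpha,\beta}P^\alpha a_{\alpha\beta}P^\beta,\qquad L_b=\sum_{\alpha,\beta}P^\alpha b_{\alpha\beta}P^\beta .$$
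Let $A$ be the restriction of $L_a$ to $\{u\in H^m:L_au\in\mathcal H\}$, and define $B$ likewise from $L_b$. The essential spectrum $\sigma_{\rm ess}(A)$ is the set of $\lambda$ for which $A-\lambda$ is not Fredholm.

**Theorem A.** *Assume that*

* (H1) *every $a_{\alpha\beta}$ belongs to $\mathcal B(\mathcal H)$ and is decay preserving;*
* (H2) *$b_{\alpha\beta}-a_{\alpha\beta}\in\mathcal V$ when $|\alpha|=|\beta|=m$;*
* (H3) *$b_{\alpha\beta}-a_{\alpha\beta}:H^{m-|\beta|}\to H^{|\alpha|-m}$ is compact when $|\alpha|+|\beta|<2m$.*

*Let $z\in\rho(B)$ be such that $L_a-z:H^m\to H^{-m}$ is bijective. Then $z\in\rho(A)$, the operator $(A-z)^{-1}-(B-z)^{-1}$ is compact, and $\sigma_{\rm ess}(A)=\sigma_{\rm ess}(B)$.*

This contains Theorems 7.2 and 7.4 of [1]. There it is assumed that
$$\operatorname{Re}\langle u,L_au\rangle\ge\mu\|u\|_{H^m}^2-\nu\|u\|^2$$
with $\mu>0$, and one takes $\operatorname{Re}z\le-\nu$. Then $L_a-z$ is bijective by the Lax–Milgram lemma.

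### Previous work

For second-order operators with measurable complex coefficients, a result of this type is due to Ouhabaz and Stollmann [2], who used higher integrability of gradients. Georgescu and Golénia [1] treated all orders and nonlocal coefficients. Barbatis [3] later obtained Schatten-class estimates for self-adjoint operators, when one of the two has constant coefficients.

The only proof of the full theorem known to me is that of [1]. It starts from an abstract compactness criterion in Banach modules [1, Theorem 3.2]. Almost all the work lies in verifying the hypothesis of that criterion, which takes:

1. a Maurey-type factorization theorem for weighted $\ell^2$ sums of $L^p$ spaces, proved with Khinchin's inequality, weak-\* compactness and Ky Fan's minimax lemma [1, Section 9];
2. an auxiliary family of weighted filters, and a construction of suitable weights [1, Theorems 6.5 and 6.6];
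3. the $L^p$ theory of pseudodifferential operators;
4. analytic continuation along a path of coercive operators [1, Proposition 3.7].

### What is new

The proof in Section 2 uses none of these four ingredients, and it does not use the abstract criterion. It needs only basic functional and Fourier analysis. Its one singular integral estimate, in $L^4$, is proved in a few lines.

The simplification comes from changing what is proved about the intermediate operators. Call a set $N$ *thin* if $|N\cap Q_k|\to0$ as $|k|\to\infty$. Given a singular integral $S$ and a thin set $N$, the proof in [1] constructs a single thin set outside which $S1_Nf$ is small for all unit vectors $f$. This is what factorization is used for.

We show only that $S$ preserves the class of operators $X$ for which $1_NX$ is compact for every thin $N$. Such an $X$ is automatically small on *all* sets of small local measure, uniformly (Lemma 1). The exceptional set may therefore depend on $f$, and Chebyshev's inequality provides it (Lemma 2).

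Section 3 gives a direct proof of the abstract criterion as well. The factorization theorem of [1] and its results on manifolds are not treated here.

Several devices are borrowed, and all are proved where they are used. The truncation in Lemma 2 is familiar from work on equi-integrability, for example [4]. Lemma 3 is known: see [1, Lemma 6.4], and [5] for related results. Lemma 4 combines M. Riesz's $L^4$ argument [6], the method of rotations [7], and the frequency averaging of [1, Proposition 4.11]. The use of a Neumann series to handle rough coefficients is in the spirit of Meyers [8].

## 2. Proof of Theorem A

Define
$$\mathcal I=\{X\in\mathcal B(\mathcal H):1_NX\text{ is compact for every thin }N\},$$
$$\mathcal A=\{S\in\mathcal B(\mathcal H):S\mathcal I\subset\mathcal I\}.$$
The set $\mathcal I$ is a norm-closed right ideal of $\mathcal B(\mathcal H)$. Hence $\mathcal A$ is a norm-closed unital algebra containing $\mathcal I$.

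We first note that
$$V^*X\ \text{ is compact whenever }V\in\mathcal V\text{ and }X\in\mathcal I.\tag{1}$$
It suffices to check this for $V=\varphi U$. The set $N=\{|\varphi|>\varepsilon\}$ is thin by Chebyshev's inequality, and $\bar\varphi X$ lies within $\varepsilon\|X\|$ of the compact operator $\bar\varphi1_NX$. So $V^*X=U^*\bar\varphi X$ is compact.

Since $1_NSX=(S^*1_N)^*X$, it follows from (1) that *every decay preserving operator belongs to $\mathcal A$*. The four lemmas below show that $\Lambda^{-1}\in\mathcal I$ and $P_j\Lambda^{-1}\in\mathcal A$. The theorem then follows by algebra.

### Compactness on thin sets gives a uniform bound

For a set $F$ and an operator $X$, put
$$d(F)=\sup_k|F\cap Q_k|,\qquad \omega_X(\delta)=\sup\{\|1_FX\|:d(F)\le\delta\}.$$

**Lemma 1.** *An operator $X\in\mathcal B(\mathcal H)$ belongs to $\mathcal I$ if and only if $1_FX$ is compact for every bounded $F$ and $\omega_X(\delta)\to0$ as $\delta\to0$.*

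*Proof.* Suppose the two conditions hold, and let $N$ be thin. Put $N_r=N\cap\{|x|\le r\}$. Then $d(N\setminus N_r)\to0$ as $r\to\infty$, so $1_NX$ is the norm limit of the compact operators $1_{N_r}X$.

Conversely, let $X\in\mathcal I$. The first condition holds because bounded sets are thin. If the second fails, there are $\varepsilon>0$ and sets $F_j$ with $d(F_j)\le2^{-j}$ and $\|1_{F_j}X\|>\varepsilon$. Intersecting each $F_j$ with a sufficiently large ball, we may assume that it is bounded.

The set $N=\bigcup_jF_j$ is thin. Indeed, for each $J$, all but finitely many cubes miss $F_1,\dots,F_J$, and these cubes satisfy $|N\cap Q_k|\le2^{-J}$. So $1_NX$ is compact. The projections $1_{F_j}$ tend to zero strongly, as one sees by testing on bounded functions of compact support. Hence
$$\|1_{F_j}X\|=\|1_{F_j}(1_NX)\|\to0,$$
a contradiction. ∎

### Operators of short range

Let $Q_k'=k+[-1,2)^n$, which is a union of $3^n$ unit cubes. Say that $S\in\mathcal B(\mathcal H)$ has *short range* if $1_{Q_k}S=1_{Q_k}S1_{Q_k'}$ for all $k$.

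Suppose that $S$ has short range and that $\|Sf\|_4\le C\|f\|_q$ on $L^2\cap L^q$, where $q=2$ or $q=4$. The Cauchy–Schwarz inequality on each set $F\cap Q_k$ gives
$$\|1_FSf\|^2\le d(F)^{1/2}\sum_k\|S1_{Q_k'}f\|_4^2\le 3^nC^2\,d(F)^{1/2}\sum_k\|1_{Q_k}f\|_q^2 .\tag{2}$$

**Lemma 2.** *If $S$ has short range and $\|Sf\|_4\le C\|f\|_4$ on $L^2\cap L^4$, then $S\in\mathcal A$.*

*Proof.* Let $X\in\mathcal I$. We check the conditions of Lemma 1 for $SX$. If $F$ is bounded, then $1_FSX=1_FS1_{F'}X$ for some bounded $F'$, so this operator is compact.

Now let $f=Xu$ with $\|u\|\le1$. For $t>0$ put
$$G=\bigcup_k\big\{x\in Q_k:|f(x)|>t\|1_{Q_k}f\|\big\},\qquad g=f-1_Gf .$$
Chebyshev's inequality gives $d(G)\le t^{-2}$, so $\|1_Gf\|\le\omega_X(t^{-2})$. Also $\|1_{Q_k}g\|_4\le t\|1_{Q_k}f\|$ for every $k$. Write $Sf=S1_Gf+Sg$ and apply (2), with $q=4$, to $g$. This yields
$$\omega_{SX}(\delta)\le\|S\|\,\omega_X(t^{-2})+3^{n/2}C\,t\,\delta^{1/4}\|X\| .$$
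Take $t=\delta^{-1/8}$. By Lemma 1, the right side tends to zero with $\delta$. ∎

**Lemma 3.** *If $\psi$ is bounded and tends to zero at infinity, then $\psi(P)\in\mathcal I$.*

*Proof.* For $0<\varepsilon<1$, let $S_\varepsilon$ be convolution with $\varepsilon^{-n}1_{[0,\varepsilon]^n}$. It has short range and maps $L^2$ boundedly to $L^4$. Moreover, $1_FS_\varepsilon$ is Hilbert–Schmidt for bounded $F$. By (2) with $q=2$ and Lemma 1, $S_\varepsilon\in\mathcal I$.

The symbols of the $S_\varepsilon$ are bounded by $1$ and tend to $1$ locally uniformly as $\varepsilon\to0$. Hence $\psi(P)$ is the norm limit of the operators $S_\varepsilon\psi(P)\in\mathcal I$. ∎

**Lemma 4.** *$P_j\Lambda^{-1}\in\mathcal A$ for $j=1,\dots,n$.*

*Proof.* We first show that, uniformly in unit vectors $v$ and in $\eta\in\mathbb R^n$,
$$\big\|\operatorname{sgn}\big(v\cdot(P-\eta)\big)f\big\|_4\le C\|f\|_4\qquad(f\in L^2\cap L^4).\tag{3}$$
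Conjugating by $e^{i\eta\cdot x}$, we may assume $\eta=0$. Splitting $f$ into components, we may assume that it is scalar and real. Convolving with a real band-limited approximate identity and using Fatou's lemma, we may assume that $\hat f$ has compact support.

Then $f$ and $g=-i\operatorname{sgn}(v\cdot P)f$ are real and belong to $L^2\cap L^\infty$. The Fourier transform of $h=f+ig$ is supported in $\{v\cdot\xi\ge0\}$. So is that of $h^2$, while that of $\bar h^2$ is supported in the opposite half-space. By Plancherel's theorem, $\int h^4=0$. Taking real parts gives
$$\int f^4+\int g^4=6\int f^2g^2\le6\|f\|_4^2\|g\|_4^2 .$$
Thus $\|g\|_4\le\sqrt6\,\|f\|_4$, which proves (3).

By rotational symmetry, there is a constant $c_n$ such that
$$r(\xi):=\frac{\xi_j}{|\xi|}=c_n\int_{|v|=1}v_j\operatorname{sgn}(v\cdot\xi)\,dv .$$
Choose a Schwartz function $\theta$ with $\int\theta=1$ whose inverse Fourier transform $\check\theta$ is supported in $\{|x|\le\frac12\}$. Put $s=r*\theta$.

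The operator $s(P)$ is the weak integral of the operators in (3) against the finite measure $c_nv_j\theta(\eta)\,dv\,d\eta$, so it is bounded in the $L^4$ norm. Its convolution kernel is a constant multiple of the distribution $\check\theta\,\check r$, so it has short range. By Lemma 2, $s(P)\in\mathcal A$.

Finally, the bounded function
$$s(\xi)-\frac{\xi_j}{\sqrt{1+|\xi|^2}}=\int\Big(r(\xi-\eta)-\frac{\xi_j}{\sqrt{1+|\xi|^2}}\Big)\theta(\eta)\,d\eta$$
tends to zero at infinity, by dominated convergence. By Lemma 3, $s(P)-P_j\Lambda^{-1}\in\mathcal I\subset\mathcal A$. ∎

### End of the proof

For $|\alpha|\le m$, the self-adjoint operator $U_\alpha=P^\alpha\Lambda^{-m}$ is a product of factors $P_j\Lambda^{-1}$ and $\Lambda^{-1}$. It belongs to $\mathcal A$ by Lemmas 3 and 4. The operator
$$T=\Lambda^{-m}(L_a-z)\Lambda^{-m}=\sum_{\alpha,\beta}U_\alpha a_{\alpha\beta}U_\beta-z\Lambda^{-2m}$$
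is invertible on $\mathcal H$ by hypothesis. By (H1), both $T$ and $T^*$ belong to $\mathcal A$. With $\tau=\|T\|^{-2}$ we have $\|1-\tau TT^*\|<1$, so
$$(T^*)^{-1}=(TT^*)^{-1}T=\tau\sum_{l\ge0}(1-\tau TT^*)^l\,T\in\mathcal A .$$
Since $\Lambda^{-m}\in\mathcal I$ by Lemma 3, it follows that
$$X_\alpha:=U_\alpha(T^*)^{-1}\Lambda^{-m}\in\mathcal I.\tag{4}$$

The restriction of $(L_a-z)^{-1}=\Lambda^{-m}T^{-1}\Lambda^{-m}$ to $\mathcal H$ is a bounded inverse of $A-z$, so $z\in\rho(A)$. By the closed graph theorem, $(B-z)^{-1}$ is bounded from $\mathcal H$ to $H^m$. Writing $L_b-L_a=(L_b-z)-(L_a-z)$ and $c_{\alpha\beta}=b_{\alpha\beta}-a_{\alpha\beta}$, we obtain
$$(A-z)^{-1}-(B-z)^{-1}=\sum_{\alpha,\beta}(L_a-z)^{-1}P^\alpha c_{\alpha\beta}\,P^\beta(B-z)^{-1}.$$

The terms with $|\alpha|+|\beta|<2m$ are compact by (H3). If $|\alpha|=|\beta|=m$, then $P^\beta(B-z)^{-1}$ is bounded on $\mathcal H$, and
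$$(L_a-z)^{-1}P^\alpha c_{\alpha\beta}=X_\alpha^*c_{\alpha\beta}=(c_{\alpha\beta}^*X_\alpha)^*$$
is compact on $\mathcal H$ by (H2), (4) and (1). So the resolvent difference is compact.

Lastly, $A-\lambda$ is Fredholm exactly when $1-(\lambda-z)(A-z)^{-1}$ is, and the same holds for $B$. Compact perturbations preserve the Fredholm property, so $\sigma_{\rm ess}(A)=\sigma_{\rm ess}(B)$. ∎

### The case of matrix-valued coefficients

Suppose that all $a_{\alpha\beta}$ and $b_{\alpha\beta}$ are bounded measurable matrix functions, and that $\int_{Q_k}|b_{\alpha\beta}-a_{\alpha\beta}|\to0$. Then (H1)–(H3) hold automatically.

Indeed, (H1) holds because matrix functions commute with scalar ones. Each difference $c=c_{\alpha\beta}$ is $|c|$ times a bounded matrix function, so $c,c^*\in\mathcal V$, which gives (H2). By (1) and Lemma 3, both $c\Lambda^{-1}$ and $\Lambda^{-1}c$ are compact, which gives (H3).

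## 3. The abstract criterion

Theorem A was proved without the abstract criterion [1, Theorem 3.2]. That criterion also has a direct proof. The resolvent identity is the one used in [1], but passing to $R^*R$ removes the need for approximate units, Cohen–Hewitt factorization and any algebra structure.

In this section $\mathcal G\subset\mathcal H\subset\mathcal G^*$ is an arbitrary Gelfand triple of Hilbert spaces, and $\mathcal K$ is a Banach space. Let $\mathcal M(\mathcal H)\subset\mathcal B(\mathcal H)$ and $\mathcal M(\mathcal K)\subset\mathcal B(\mathcal K)$ be any sets of operators such that $M^*:\mathcal G\to\mathcal H$ is compact for each $M\in\mathcal M(\mathcal H)$.

An operator with values in $\mathcal Y=\mathcal H$ or $\mathcal K$ is said to *vanish at infinity* if it is a norm limit of finite sums $\sum_iM_iU_i$, with $M_i\in\mathcal M(\mathcal Y)$ and $U_i$ bounded. The compact Friedrichs modules and Banach modules of [1] are a special case of this setting.

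**Theorem B.** *Let $A,B$ be closed densely defined operators in $\mathcal H$, and let $z\in\rho(A)\cap\rho(B)$. Assume that the domains of $A$, $A^*$ and $B$ lie in $\mathcal G$, the first densely, and that $A,B$ extend to $\tilde A,\tilde B\in\mathcal B(\mathcal G,\mathcal G^*)$. Let $R_A:\mathcal G^*\to\mathcal H$ be the continuous extension of $(A-z)^{-1}$, that is, the adjoint of $(A^*-\bar z)^{-1}:\mathcal H\to\mathcal G$.*

*Suppose that $\tilde B-\tilde A=ST$, where $S\in\mathcal B(\mathcal K,\mathcal G^*)$ and $T\in\mathcal B(\mathcal G,\mathcal K)$. Suppose also that $T$ vanishes at infinity, and that $R_ASM$ vanishes at infinity for every $M\in\mathcal M(\mathcal K)$. Then $R=(A-z)^{-1}-(B-z)^{-1}$ is compact, and $\sigma_{\rm ess}(A)=\sigma_{\rm ess}(B)$.*

*Proof.* The resolvents of $A$, $A^*$ and $B$ are bounded from $\mathcal H$ to $\mathcal G$, by the closed graph theorem. The identity $R_A(\tilde A-z)=1$ holds on the domain of $A$, and hence on $\mathcal G$. Therefore
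$$R=R_A(\tilde B-\tilde A)(B-z)^{-1}=R_AS\,T(B-z)^{-1}.$$
By the hypotheses on $T$ and $R_AS$, the operator $R$ is a norm limit of finite sums $\sum_iM_iU_i$ with $M_i\in\mathcal M(\mathcal H)$. So $R^*R$ is a norm limit of the operators $\sum_iU_i^*M_i^*R$. These are compact, because $R$ maps $\mathcal H$ boundedly into $\mathcal G$. Hence $R^*R$ is compact, and so is $R$. The essential spectra agree as in Section 2. ∎
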